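\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\card}{card}
\def\inn#1#2{\langle#1,#2\rangle}
\def\noi{\noindent}
\def\lc{\lesssim}
\def\Om{\Omega}
\def\vth{\vartheta}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbD{\mathbb{D}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}

\begin{document}

\title[Mean lattice point discrepancy by finite differences]
{Mean lattice point discrepancy of rough convex domains:
a proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean square bounds of Iosevich, Sawyer and
Seeger for the lattice rest of planar convex domains with rough boundary.
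It also weakens their integrability assumption on the curvature to
$L\log L$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the four theorems of Iosevich, Sawyer and Seeger
\cite{ISS2} on lattice points in dilates of a planar convex domain.
We prove all of them by an argument that uses convexity in place of
oscillatory integral estimates.

Throughout, $\Om\subset\bbR^2$ is convex and lies between two discs of
radii $0<r_1<r_2$ centered at the origin. Put
$\cN_\Om(t)=\card(t\Om\cap\bbZ^2)$. The lattice rest and its quadratic
mean are
\[
E_\Om(t)=\cN_\Om(t)-t^2\area(\Om),\qquad
\cG_\Om(R,h)=\Big(\frac1h\int_R^{R+h}|E_\Om(t)|^2dt\Big)^{1/2}.
\]
For smooth boundaries of positive curvature, the bound
$\cG_\Om(R,R)=O(R^{1/2})$ is due to Nowak \cite{No1}, and
$\cG_\Om(R,1)=O((R\log R)^{1/2})$ to Huxley \cite{Hu}. The first bound was
extended to $\log R\le h\le R$ in \cite{ISS1} and \cite{No2}. Very little
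smoothness is needed for this extension.

\begin{thm}\label{thm:log}
Suppose that $\partial\Om$ is a $C^1$ curve with absolutely continuous
unit tangent, and that its curvature satisfies $\kappa\ge a>0$ almost
everywhere and $\kappa\in L\log L(\partial\Om)$. Then
\begin{equation}\label{eq:log}
\cG_\Om(R,h)\le C_\Om R^{1/2},\qquad R\ge2,\quad \log R\le h\le R.
\end{equation}
\end{thm}

With the stronger hypothesis $\kappa\in L\log^{2+\epsilon}L$, this is
\cite[Theorem 1.1]{ISS2}.

For a general boundary, a lower bound on the curvature is expressed
through chords, as in \cite{ISS2}. Let
$\rho^*(\xi)=\sup_{x\in\Om}\inn x\xi$ be the support function. For
$\theta\in S^1$ let $\mu(\theta,s)$ be the length of the chord
$\{x\in\overline\Om:\inn x\theta=\rho^*(\theta)-s\}$.

\begin{thm}\label{thm:rough}
Suppose that, for some constant $M$,
\begin{equation}\label{eq:curv}
\mu(\theta,s)\le Ms^{1/2}\qquad\text{for all }\theta\in S^1,\ s>0.
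\end{equation}
Then, with $C$ depending only on $r_1,r_2,M$,
\begin{equation}\label{eq:rough}
\cG_\Om(R,h)\le C\big(R\log(2+R/h^2)\big)^{1/2},
\qquad R\ge2,\quad 1\le h\le R.
\end{equation}
\end{thm}

The right side is $O(R^{1/2})$ for $h\ge R^{1/2}$, which is
\cite[Theorem 1.2]{ISS2}, the hardest result of that paper. It is
$O((R\log R)^{1/2})$ for $h\ge1$, which is \cite[Theorem 1.3]{ISS2}.

The last result requires no curvature. It is \cite[Theorem 1.4]{ISS2},
with $L^2$ in place of $L^{2,\infty}$. We write $A_\vth$ for rotation
through the angle $\vth$.

\begin{thm}\label{thm:rot}
For every $\Om$ and $\epsilon>0$ there is
$C_{\epsilon,\Om}\in L^2([-\pi,\pi])$ such that
\begin{equation}\label{eq:rot}
\cG_{A_\vth\Om}(R,h)\le C_{\epsilon,\Om}(\vth)R^{1/2}(\log R)^{1+\epsilon},
\qquad R\ge2,\quad 1\le h\le R.
\end{equation}
\end{thm}

\noi{\it Remark.} We use no result of \cite{ISS2}, but we take two ideas
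from it. One is to reduce to lattice points in thin $\rho^*$-annuli,
weighted by the sizes of caps of $\Om$. The other is that these caps are
mostly small where an annulus is nearly straight. Estimating
$\widehat{\chi_\Om}$ through the concavity of chord lengths goes back to
Podkorytov \cite{Po}, and Brandolini and Travaglini \cite[\S3]{BT} used
second differences for this purpose in a fixed direction. We also use two
classical devices: Wiener's majorant argument with the Fej\'er kernel
({\it cf.} \cite[Ch.~7]{Mo} and Gallagher's lemma \cite{Ga}), and
van der Corput's reduction to short differences.

\medskip

{\it Structure of the paper:}
All the Fourier analysis is in \S\ref{sec:first}. The smoothed lattice
rest is comparable to the Fourier transform of a sum of second differences
of concave functions. The positive part of this sum comes only from the
caps, and the negative part is handled by the trivial bound
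$E_\Om(t)=O(1+t)$ for $t\le R^{1/2}$. This replaces the microlocal
decomposition of \cite{ISS2}. In \S\ref{sec:curv} we deduce Theorems
\ref{thm:log} and \ref{thm:rough} from two counting estimates, and
\S\ref{sec:rot} treats rotations. The first counting estimate follows from
Pick's formula (\S\ref{sec:pick}). The second is a telescoping sum
(\S\ref{sec:tele}), which replaces the maximal function and convex hull
arguments of \cite[\S\S6--8]{ISS2}.

Constants implied by $\lc$, $\approx$ and $O(\cdot)$ depend only on
$r_1,r_2$ in \S\ref{sec:first} and \S\ref{sec:rot}. They may also depend on
$M$ in the proof of Theorem \ref{thm:rough}, and on $\Om$ in the proof of
Theorem \ref{thm:log}. We put
$\widehat f(\xi)=\int f(x)e^{-2\pi i\inn x\xi}dx$. The letters $k,v$ denote
points of $\bbZ^2$, and $K$ runs through $1,2,4,8,\dots$.

\section{The reduction to thin annuli}\label{sec:first}

Here $\Om$ is arbitrary. Covering $[R,R+h]$ by intervals of length $h'$
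gives
\begin{equation}\label{eq:subdiv}
\cG_\Om(R,h)^2\le2\sup_{R\le R'\le2R}\cG_\Om(R',h')^2,\qquad 0<h'\le h\le R.
\end{equation}
So it is enough to study short intervals, and in all propositions and
lemmas we assume that
\[
R\ge2,\qquad 1\le h\le R^{1/2}.
\]
For $k\ne0$ define a cap and its normalized area by
\[
\cC_k=\{x\in\Om:\inn xk\ge\rho^*(k)-1/R\},\qquad
b_k=(R|k|)^{3/2}\area(\cC_k).
\]
For integers $j\ge0$ let
\[
\bbA_j=\{k\ne0:j\le h\rho^*(k)<j+1\},\qquad
\bbA_{j,K}=\{k\in\bbA_j:K\le|k|<2K\},
\]
and set
\[
S(K)=K^{-3}\sum_j\Big(\sum_{k\in\bbA_{j,K}}b_k\Big)^2.
\]

\begin{prop}\label{prop:red} We have
\[
\cG_\Om(R,h)^2\lc R+R\sum_K\min(1,R/K^2)\,S(K).
\]
\end{prop}

\noi{\bf Proof.} {\it Smoothing.}
Fix an even $\zeta\in C_c^\infty(\{|x|<r_1\})$ with $\zeta\ge0$,
$\widehat\zeta\ge0$ and $\int\zeta=1$; the convolution square of a small
even bump will do. Let $\tau=R^{-1/2}$ and $c_k=\widehat\zeta(\tau k)$.
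Then $\sum c_k<\infty$ and $0\le c_k=c_{-k}\lc\min(1,R^{1/2}/|k|)$.
Consider the even function
\[
F(t)=t^2\sum_{k\ne0}c_k\,\widehat{\chi_\Om}(tk).
\]
By convexity, $\chi_{t\Om}*\tau^{-2}\zeta(\cdot/\tau)$ lies between
$\chi_{(t-\tau)\Om}$ and $\chi_{(t+\tau)\Om}$. Poisson summation gives
\[
\cN_\Om(t-\tau)\le F(t)+t^2\area(\Om)\le\cN_\Om(t+\tau),\qquad t>0,
\]
where the lower bounds are read as $0$ if $t\le\tau$. Hence
\[
|E_\Om(t)|\le|F(t-\tau)|+|F(t+\tau)|+O(R^{1/2}),\qquad R\le t\le2R,
\]
and it suffices to bound $h^{-1}\int_I|F|^2$ for intervals
$I\subset[0,3R]$ of length $h$. The same inequalities and the trivial bound
$E_\Om(t)=O(1+t)$ give
\begin{equation}\label{eq:trivial}
|F(t)|\lc1+|t|,\qquad t\in\bbR.
\end{equation}

{\it Second differences.}
Let $g_k$ be the density of the image of Lebesgue measure on $\Om$ under
$x\mapsto\inn xk$, so that $\widehat{g_k}(t)=\widehat{\chi_\Om}(tk)$.
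As $|k|g_k$ is a chord length, $g_k$ is concave on
$[-\rho^*(-k),\rho^*(k)]$ and vanishes elsewhere. Put $\delta=1/(4R)$ and
\[
f_k(u)=\frac{g_k(u+\delta)-2g_k(u)+g_k(u-\delta)}{\delta^2},\qquad
f=\sum_{k\ne0}c_kf_k\in L^1(\bbR).
\]
Then $\widehat f(t)=-\big(\frac{2\sin\pi\delta t}{\delta t}\big)^2F(t)$,
and so
\begin{equation}\label{eq:compare}
|\widehat f(t)|\approx|F(t)|,\qquad|t|\le3R.
\end{equation}
Let $w_k(u)=\delta^{-2}g_k(u-\delta)$ if $|u-\rho^*(k)|\le\delta$, and
$w_k(u)=0$ otherwise. Thus
\begin{equation}\label{eq:mass}
\int w_k\le\delta^{-2}\area(\cC_k)=16R^{1/2}|k|^{-3/2}b_k.
\end{equation}
If $u>\rho^*(k)-\delta$, then $g_k(u+\delta)=0$ and $f_k(u)\le w_k(u)$.
If $-u>\rho^*(-k)-\delta$, then likewise
$f_k(u)=f_{-k}(-u)\le w_{-k}(-u)$. For all other $u$, concavity gives
$f_k(u)\le0$. With $w=\sum_{k\ne0}c_kw_k\ge0$ we therefore have
$f(u)\le w(u)+w(-u)$. Since $|f|=2\max(f,0)-f$, it follows that
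\begin{equation}\label{eq:sign}
|f(u)|\le2w(u)+2w(-u)-f(u).
\end{equation}

{\it The majorant argument.}
Let $\phi(u)=h\big(\frac{\sin\pi hu}{\pi hu}\big)^2$, so that
$\widehat\phi(t)=\max(1-|t|/h,0)$. Let $T$ be the midpoint of $I$. By
Plancherel's theorem, \eqref{eq:sign} and $\phi\ge0$,
\[
\frac12\Big(\int_I|\widehat f\,|^2\Big)^{1/2}
\le\big\|(e^{-2\pi iT\cdot}f)*\phi\big\|_2
\le\big\||f|*\phi\big\|_2
\le4\|w*\phi\|_2+\|f*\phi\|_2.
\]
The last term involves $F$ only near the origin. Indeed, by
\eqref{eq:compare} and \eqref{eq:trivial},
\[
\|f*\phi\|_2^2\lc\int_{-h}^h|F|^2\lc h^3\le hR.
\]
For the other term, put $m_j=\sum_{k\in\bbA_j}c_k\int w_k$. If
$k\in\bbA_j$, then $w_k$ is supported where $|hu-j|\le2$. Hence
$w*\phi(u)\lc h\sum_jm_j(1+|hu-j|)^{-2}$, and the Cauchy--Schwarz
inequality gives $\|w*\phi\|_2^2\lc h\sum_jm_j^2$. Altogether
\[
\frac1h\int_I|F|^2\lc R+\sum_jm_j^2.
\]
As $\rho^*(k)\approx|k|$, for each $j$ only $O(1)$ of the sets
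$\bbA_{j,K}$ are nonempty. So \eqref{eq:mass} and the bound for $c_k$ give
$\sum_jm_j^2\lc R\sum_K\min(1,R/K^2)S(K)$. \qed

\medskip

In estimating $S(K)$ we need only consider pairs of nearby points. For
fixed $K$ let
\[
\bbD_v=\{k:K\le|k|<2K,\ |\rho^*(k+v)-\rho^*(k)|\le1/h\}.
\]

\begin{lem}\label{lem:diff}
For $1\le V\le K$,
\begin{equation}\label{eq:diff}
S(K)\lc\frac1{K^2V}\sum_{|v|\le V}\ \sum_{k\in\bbD_v}b_k^2.
\end{equation}
In particular, taking $V=1$,
\begin{equation}\label{eq:diag}
S(K)\lc K^{-2}\sum_{K\le|k|<2K}b_k^2.
\end{equation}
\end{lem}

\noi{\bf Proof.}
A nonempty $\bbA_{j,K}$ lies within distance $1/r_1$ of the convex curve
$\{\rho^*=(j+1)/h\}$, which has length $O(K)$. So it can be partitioned
into $O(K/V)$ sets $\bbB$ of diameter at most $V$. Using the
Cauchy--Schwarz inequality twice,
\[
\Big(\sum_{k\in\bbA_{j,K}}b_k\Big)^2
\lc\frac KV\sum_\bbB\card(\bbB)\sum_{k\in\bbB}b_k^2.
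\]
For $k\in\bbB$ we have $\card(\bbB)\le\card\{v:|v|\le V,\ k\in\bbD_v\}$.
Now sum over $j$. \qed

\section{Domains with curvature bounded below}\label{sec:curv}

The hypotheses of Theorem \ref{thm:log} imply \eqref{eq:curv}. To see this,
follow $\partial\Om$ in either direction from the point with outer normal
$\theta$. After arclength $l$ the tangent has turned by at least $al$. So,
until it has turned by $\pi/2$, the depth below the supporting line is at
least $al^2/\pi$. Afterwards the depth grows while the sideways
displacement decreases. Thus $\mu(\theta,s)\le2(\pi s/a)^{1/2}$.

Now assume \eqref{eq:curv}. Integrating it over $0<s<(R|k|)^{-1}$ and then
using \eqref{eq:diag}, we find
\begin{equation}\label{eq:bounded}
b_k\lc1,\qquad S(K)\lc1.
\end{equation}
Proposition \ref{prop:red} therefore gives
\begin{equation}\label{eq:main}
\cG_\Om(R,h)^2\lc R+R\sum_{K\le R^{1/2}}S(K),\qquad1\le h\le R^{1/2}.
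\end{equation}
The following improvements of \eqref{eq:bounded} are proved in
\S\ref{sec:pick} and \S\ref{sec:tele}.

\begin{prop}\label{prop:log}
Under the hypotheses of Theorem \ref{thm:log},
\[
\sum_{K\le R^{1/2}}S(K)\lc1+h^{-1}\log R.
\]
\end{prop}

\begin{prop}\label{prop:rough}
If \eqref{eq:curv} holds and $K\le R^{1/2}$, then
\[
S(K)\lc K^{-1/5}R^{1/2}/h.
\]
\end{prop}

\noi{\bf Proposition \ref{prop:log} implies Theorem \ref{thm:log}.}
The case $R<3$ is trivial. Otherwise $1\le\log R\le R^{1/2}$. Apply
\eqref{eq:subdiv} with $h'=\log R$, and then \eqref{eq:main} and the
proposition. \qed

\medskip

\noi{\bf Proposition \ref{prop:rough} implies Theorem \ref{thm:rough}.}
For $h\le R^{1/2}$ use \eqref{eq:bounded}, \eqref{eq:main} and
\[
\sum_K\min(1,K^{-1/5}R^{1/2}/h)\lc\log(2+R/h^2).
\]
The case $h>R^{1/2}$ follows from \eqref{eq:subdiv} with $h'=R^{1/2}$. \qed

\section{Proof of Theorem \ref{thm:rot}}\label{sec:rot}

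We need the known fact that \eqref{eq:curv} always holds in quadratic mean
({\it cf.} \cite{Po}, and \cite{Be} for a refinement). We include a proof,
by the area computation familiar from Holditch's theorem.

\begin{lem}\label{lem:avg}
Let $b_k(R,\vth)$ be the weight $b_k$ for the domain $A_\vth\Om$. Then
$\int_{-\pi}^\pi b_k(R,\vth)^2d\vth\lc1$.
\end{lem}

\noi{\bf Proof.}
Areas of caps depend continuously on $\Om$ in the Hausdorff metric, so we
may assume that $\partial\Om$ is smooth with positive curvature. Write
$e=(\cos\vth,\sin\vth)$ and $p(\vth)=\rho^*(e)$. By Minkowski's integral
inequality it suffices to show that $\int\mu(e,s)^2d\vth\lc s$. This is
trivial for $s\ge r_1$.

For $0\le s<r_1$ write either endpoint of the chord at depth $s$ as
$y=(p-s)e+(p'+m)e'$. Here $m=m_\pm(\vth)$ is smooth,
$\mu(e,s)=|m_+-m_-|$, and $m=0$ when $s=0$. Since $\inn ye>0$, the curve
$y(\vth)$ winds once around $\partial\Om$. Integration by parts gives
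\[
2\area(\Om)=\int\det(y,y')\,d\vth=\int\big((p-s)^2-p'^2+m^2\big)d\vth.
\]
Subtracting the case $s=0$ gives $\int m^2=\int(2ps-s^2)\le4\pi r_2s$. \qed

\medskip

Let $n\ge1$. For $2^n\le R'\le2^{n+2}$ we have
$b_k(R',\vth)\le8b_k(2^n,\vth)$. Use \eqref{eq:subdiv} with $h'=1$,
Proposition \ref{prop:red} and \eqref{eq:diag}. For $2^n\le R\le2^{n+1}$ and
$1\le h\le R$ this gives
\[
R^{-1}\cG_{A_\vth\Om}(R,h)^2\lc
H_n(\vth):=1+\sum_{k\ne0}\min(1,2^n/|k|^2)\,\frac{b_k(2^n,\vth)^2}{|k|^2}.
\]
By Lemma \ref{lem:avg}, $\int H_n\lc n$. Hence
$(\sum_nn^{-2-2\epsilon}H_n)^{1/2}$ belongs to $L^2$, and a constant
multiple of it serves as $C_{\epsilon,\Om}$. \qed

\section{Lattice points in a rectangle --\\
the proof of Proposition \ref{prop:log}}\label{sec:pick}

Let $\sigma$ be arclength on $\partial\Om$, and let $x(\xi)$ be the
boundary point with outer normal $\xi/|\xi|$. The angle of the normal is an
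absolutely continuous function of arclength, with derivative $\kappa\ge a$.
So $x(\cdot)$ is Lipschitz on $S^1$, and it carries angular measure to
$\kappa\,d\sigma$.

By \eqref{eq:bounded} we may ignore $K=1$. Let $K\ge2$, $V=K^{1/4}$ and
$|v|\le V$. By the definition of $\rho^*$,
\[
\inn{x(k)}v\le\rho^*(k+v)-\rho^*(k)\le\inn{x(k+v)}v.
\]
Let $k\in\bbD_v$, and let $\xi$ lie in the unit square centered at $k$.
Both outer terms differ from $\inn{x(\xi)}v$ by $O(V^2/K)$, so
\[
|\inn{x(\xi)}v|\le\eta:=h^{-1}+CK^{-1/2}.
\]
These squares lie in $\{|\xi|\le3K\}$. Measuring their union in polar
coordinates, we get
$\card(\bbD_v)\lc K^2\int_{|\inn xv|\le\eta}\kappa\,d\sigma$. By
\eqref{eq:diff} and \eqref{eq:bounded},
\begin{equation}\label{eq:nx}
S(K)\lc\int_{\partial\Om}\frac{n(x)}V\,\kappa\,d\sigma,\qquad
n(x)=\card\{v:|v|\le V,\ |\inn xv|\le\eta\}.
\end{equation}

The points counted by $n(x)$ lie in a rectangle of area $O(V\eta)$. If they
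are not collinear, Pick's formula shows that their convex hull has area at
least $n(x)/2-1$, so $n(x)\lc1+V\eta$. If they are collinear, they are
$0,\pm z,\dots,\pm mz$ for some $z\in\bbZ^2\setminus\{0\}$ and
$0\le m\le V$. Then either $m\le V^{3/4}$, or $x$ belongs to
\[
X_K=\bigcup_{z\in\bbZ^2,\ 0<|z|\le V^{1/4}}
\{x\in\partial\Om:|\inn xz|\le\eta V^{-3/4}\}.
\]
In all cases $n(x)/V\lc\eta+V^{-1/4}+\chi_{X_K}(x)$.

The radial projection $\partial\Om\to S^1$ is bi-Lipschitz and $\eta\lc1$,
so $\sigma(X_K)\lc V^{1/2}V^{-3/4}=K^{-1/16}$. Split the integral over
$X_K$ according to whether $\kappa>K^{1/32}$. Since
$\int\kappa\,d\sigma=2\pi$, \eqref{eq:nx} gives
\[
S(K)\lc h^{-1}+K^{-1/32}+\int_{\kappa>K^{1/32}}\kappa\,d\sigma.
\]
The sum of the last integral over all dyadic $K$ is
$\lc\int\kappa\log(2+\kappa)\,d\sigma<\infty$. There are $O(\log R)$ values
$K\le R^{1/2}$, and the proposition follows. \qed

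\section{A telescoping sum --\\
the proof of Proposition \ref{prop:rough}}\label{sec:tele}

Again let $V=K^{1/4}$. Fix $v$ with $0<|v|\le V$ and put
$\Delta(k)=\rho^*(k+v)-\rho^*(k)$. For $x\in\cC_k$ we have
\[
\pm\inn xv=\inn x{k\pm v}-\inn xk\le\rho^*(k\pm v)-\rho^*(k)+1/R.
\]
Thus $\cC_k$ lies in the parallelogram
\[
\rho^*(k)-\tfrac1R\le\inn xk\le\rho^*(k),\qquad
\Delta(k-v)-\tfrac1R\le\inn xv\le\Delta(k)+\tfrac1R.
\]
For $k\in\bbD_v$ with $\det(k,v)\ne0$, comparing areas gives
\begin{equation}\label{eq:par}
b_k\lc K^{3/2}R^{1/2}\,\frac{\Delta(k)-\Delta(k-v)+2/R}{|\det(k,v)|}.
\end{equation}

Consider a progression $P=k_0+\bbZ v$ with $\det(k_0,v)\ne0$. Along $P$ the
determinant is constant, and $\Delta$ is nondecreasing because $\rho^*$ is
convex. Let $k_1,\dots,k_m$ be the points of $P\cap\bbD_v$, in order. Then
\[
\sum_{i=2}^m\big(\Delta(k_i)-\Delta(k_i-v)\big)
\le\sum_{i=2}^m\big(\Delta(k_i)-\Delta(k_{i-1})\big)\le\frac2h,
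\]
and $m/R\lc K/R\le1/h$. Use \eqref{eq:bounded} for $k_1$ and
\eqref{eq:par} for the other points to get
\begin{equation}\label{eq:prog}
\sum_{k\in P\cap\bbD_v}b_k\lc1+\frac{K^{3/2}R^{1/2}}{h\,|\det(k_0,v)|}.
\end{equation}

Write $v=qv_0$, with $v_0$ primitive and $q\ge1$. For each integer $n$, the
set $\{k:\det(k,v_0)=n\}$ consists of $q$ progressions with difference $v$,
on which $\det(k,v)=qn$. It meets $\bbD_v$ only if $|n|\le2KV/q$, and for
$n=0$ it contains $O(K)$ points of $\bbD_v$. Summing \eqref{eq:prog} over
the other progressions, we obtain
\[
\sum_{k\in\bbD_v}b_k^2\lc\sum_{k\in\bbD_v}b_k
\lc KV+K^{3/2}\log(2K)\,\frac{R^{1/2}}h.
\]
Insert this in \eqref{eq:diff} for the $O(V^2)$ vectors $v\ne0$, and use
$\sum_{k\in\bbD_0}b_k^2\lc K^2$ for $v=0$. Since $V=K^{1/4}$ and
$h\le R^{1/2}$,
\[
S(K)\lc\frac1V+\frac{V^2}K+\frac{V\log(2K)}{K^{1/2}}\,\frac{R^{1/2}}h
\lc K^{-1/5}\,\frac{R^{1/2}}h,
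\]
as claimed. \qed

\end{document}
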